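\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\coker}{coker}
\newcommand{\spn}[1]{\langle #1 \rangle}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}

\begin{document}
\title{The Aztec diamond cokernel by long division}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a two-paragraph proof of Kuperberg's theorem that a
Kasteleyn-Percus matrix of the Aztec diamond of order $n$ has cokernel
$\Z/2 \oplus \Z/4 \oplus \dots \oplus \Z/2^n$.  We label the black squares
by the quotients of $(x-1)^{n-j}(x+1)^j$ on division by powers of $x$.  The
theorem then comes down to the fact that $x-1$ and $x+1$ generate the same
additive group as $x-1$ and $2$.  The same labelling also determines the
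cokernel for the $q$-enumeration of domino tilings.
\end{abstract}

\section{Introduction}
\label{s:intro}

By the work of Kasteleyn and Percus \cite{Kasteleyn,Percus}, the perfect
matchings of a bipartite planar graph are counted by $|\det M|$, where $M$
is a signed adjacency matrix.  When this number is not zero, it is the order
of the abelian group $\coker M$, so the group refines the count
\cite{Kuperberg:fun,Kuperberg:coker}.  (See Stanley \cite{Stanley} for a
survey of such refinements.)  For domino tilings of the Aztec diamond of
order $n$, Elkies, Kuperberg, Larsen, and Propp \cite{EKLP} showed that the
count is $2^{n(n+1)/2}$, and Kuperberg \cite{Kuperberg:coker} showed that
the group is $\Z/2 \oplus \dots \oplus \Z/2^n$.

In this article we prove Kuperberg's theorem by writing down an isomorphism.
The proof, in Section~\ref{s:aztec}, starts from the definition of the
matrix and uses only addition and multiplication in $\Z[x]$ and division by
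powers of $x$.  It does not assume the number of tilings.

The earlier proofs that we know are the two in \cite{Kuperberg:coker}.  The
first expresses $M$ as a sum of four tensor products, multiplies it on both
sides by tensor products of Pascal matrices and their inverses, sorts the
result into $2n$ bidiagonal blocks, and finds the cokernel of each block.
The second combines a general equivalence between Kasteleyn-Percus and
Gessel-Viennot matrices, a lattice path model of the diamond, and a binomial
sum for the Delannoy numbers.  The later proofs of the enumeration by Brualdi
and Kirkland \cite{BK}, Eu and Fu \cite{EF}, and Fendler and Grieser
\cite{FG} concern the order of the group rather than its structure.

Our argument needs no matrix identities, block decomposition, lattice paths,
or binomial sums, but its ingredients have precedents.  Passing from powers
of $x$ to powers of $x-1$ is what a Pascal matrix does in Kuperberg's first
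proof, and relation~\eqref{e:white} below is the Delannoy recurrence of his
second.  The coefficients of the polynomials $(x-1)^{n-j}(x+1)^j$ form the
Krawtchouk matrix, which occurs in Helfgott's formula for $M^{-1}$
\cite{Helfgott}.  Feinsilver and Kocik \cite{FK} observe that its entries
obey the same four-term recurrence, and that it is a symmetric power of a
$2 \times 2$ matrix.  What we add is the labelling of the squares, which
identifies $\coker M$ directly with the cokernel of the Krawtchouk matrix.

Among the variations that Kuperberg left for future work is $q$-enumeration.
We treat it in Section~\ref{s:q}, on which the main proof does not depend.

\section{Preliminaries}
\label{s:prelim}

\subsection{Graph conventions}

Let $G$ be a connected graph in the plane, with its vertices properly colored
black and white, whose finite faces are quadrilaterals.  A choice of signs on
the edges is \emph{flat} if their product around every finite face is $-1$.
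It defines a \emph{Kasteleyn-Percus matrix} $M$, with a row for each black
vertex and a column for each white vertex.  An entry is the sign of the edge
between the two vertices, multiplied by its weight if $G$ is weighted, or $0$
if there is no edge.

\subsection{Algebra}

The \emph{cokernel} of $M$ is the abelian group with a generator for each
black vertex and a relation for each white vertex, which says that the signed
sum of its neighbors is zero.  (With weights in a ring $R$, it is the
$R$-module presented in the same way.)  Up to isomorphism it is the same for
all flat signs; we recall why in Section~\ref{s:signs}.

We write $\spn{f,g,\dots}$ for the additive group generated by polynomials
$f,g,\dots$.  We write $\floor{f/x^i}$ for the polynomial obtained from
$f/x^i$ by discarding all negative powers of $x$.  It is linear in $f$.

\section{Domino tilings}
\label{s:domino}

\subsection{The Aztec diamond}
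\label{s:aztec}

The \emph{Aztec diamond} of order $n$ consists of the unit lattice squares
whose centers $(X,Y)$ satisfy $|X+Y| \le n$ and $|X-Y| \le n$.  Its graph has
a vertex for each square and an edge for each pair of squares with a common
side.  Let $M_A(n)$ be any Kasteleyn-Percus matrix of this graph.

A reflection of the diamond exchanges the two colors, so we may take the
black squares of the plane to be
$$b_{i,j} = \text{the square centered at }
    (i+j-n-\tfrac12,\ j-i+\tfrac12), \qquad i,j \in \Z.$$
The square $b_{i,j}$ is in the diamond when $1 \le i \le n$ and
$0 \le j \le n$.  The white square just below it is in the diamond when
$0 \le i \le n$ and $1 \le j \le n$.  The neighbors of this white square to
the north, west, east, and south are $b_{i,j}$, $b_{i,j-1}$, $b_{i+1,j}$, and
$b_{i+1,j-1}$.

Put a minus sign on each edge that goes north from a white square.  These
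signs are flat, because a finite face is a $2 \times 2$ block of squares and
has exactly one such edge.  Thus, by definition, $\coker M_A(n)$ is generated
by the $b_{i,j}$ with $0 \le i \le n+1$ and $0 \le j \le n$, subject to
\begin{align}
b_{i,j} &= b_{i,j-1} + b_{i+1,j} + b_{i+1,j-1}
    && (0 \le i \le n,\ 1 \le j \le n), \label{e:white} \\
b_{n+1,j} &= 0 && (0 \le j \le n), \label{e:se} \\
b_{0,j} &= 0 && (0 \le j \le n). \label{e:nw}
\end{align}
The last two lines remove the squares that lie outside of the diamond.

\begin{theorem}[Kuperberg] For every $n \ge 1$,
$$\coker M_A(n) \cong \Z/2 \oplus \Z/4 \oplus \dots \oplus \Z/2^n.$$
\label{th:main}
\end{theorem}

\begin{proof}
Let $F$ be the abelian group with the same generators and only the relations
\eqref{e:white} and \eqref{e:se}.  Let $P$ be the group of integer
polynomials of degree at most $n$, and let
$$p_j = (x-1)^{n-j}(x+1)^j, \qquad \phi(b_{i,j}) = \floor{p_j/x^i}.$$
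(See Figure~\ref{f:labels}.)  For $1 \le j \le n$ we have
$(x-1)p_j = (x+1)p_{j-1}$, that is,
$$xp_j = xp_{j-1} + p_j + p_{j-1}.$$
Dividing by $x^{i+1}$ and discarding negative powers shows that $\phi$
respects \eqref{e:white}.  It respects \eqref{e:se} because $p_j$ has degree
$n$.  So $\phi$ is a homomorphism from $F$ to $P$.  The right side of
\eqref{e:white} has smaller values of $j-i$ than the left side, so by
induction $b_{0,0},b_{1,0},\dots,b_{n,0}$ generate $F$.  Their images are
monic of degrees $n,n-1,\dots,0$, hence a basis of $P$.  Therefore $\phi$ is
an isomorphism, and imposing \eqref{e:nw} gives
\begin{equation}
\coker M_A(n) \cong P/\spn{p_0,\dots,p_n}.
\label{e:iso}
\end{equation}

By the distributive law, $\spn{p_0,\dots,p_n}$ is the group generated by all
products of $n$ elements of $\spn{x-1,x+1}$.  But
$$\spn{x-1,\ x+1} = \spn{x-1,\ 2},$$
so $\spn{p_0,\dots,p_n}$ is also generated by the products $2^k(x-1)^{n-k}$
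with $0 \le k \le n$.  Since the powers $(x-1)^{n-k}$ are a basis of $P$, the
quotient \eqref{e:iso} is $\bigoplus_{k=0}^n \Z/2^k$.
\end{proof}

\begin{figure}[htb]
$$\renewcommand{\arraystretch}{1.6}
\begin{array}{ccccc}
                & & {[x^2+2x+1]} & & \\
                & {[x^2-1]} & \circ & x+2 & \\
{[x^2-2x+1]} & \circ & x & \circ & \quad 1 \quad \\
                & x-2 & \circ & 1 & \circ \\
                & & 1 & \circ &
\end{array}$$
\caption{The labelling $\phi$ for $n=2$.  At each white square $\circ$, the
label to the north is the sum of the other adjacent labels.  The bracketed
labels $p_0,p_1,p_2$ lie outside of the diamond; they generate
$\spn{(x-1)^2,\ 2(x-1),\ 4}$.}
\label{f:labels}
\end{figure}

\begin{remark}
Equation~\eqref{e:iso} says that $M_A(n)$ has the same cokernel as the $n$th
symmetric power of
$\left(\begin{smallmatrix} 1 & 1 \\ 1 & -1 \end{smallmatrix}\right)$, which
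is a choice of $M_A(1)$.  The invariant factors $1,2,4,\dots,2^n$ are the
monomials of degree $n$ in the invariant factors $1,2$ of the smallest
diamond.  Their product is the number of tilings, $2^{n(n+1)/2}$.
\end{remark}

\subsection{$q$-enumeration}
\label{s:q}

Let $R$ be a commutative ring, let $\alpha,\beta \in R$, and let $q \in R$ be
invertible.  At the white square below $b_{i,j}$, give weight $\alpha q^j$ to
the edge going east, weight $\beta q^j$ to the edge going south, and weight
$1$ to the other two.  Let $M_A(n;\alpha,\beta,q)$ be a Kasteleyn-Percus
matrix with these weights.

\begin{theorem} Let
$c_k = (\alpha+\beta)(\alpha q+\beta)\cdots(\alpha q^{k-1}+\beta)$.  Then
$$\coker M_A(n;\alpha,\beta,q) \cong
    R/(c_1) \oplus R/(c_2) \oplus \dots \oplus R/(c_n).$$
\label{th:q}
\end{theorem}

If we replace $(\alpha,\beta,q)$ by $(1,zq,q^{-2})$, then $c_1c_2\cdots c_n$
becomes, up to a power of $q$, the generating function
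$\prod_{k=0}^{n-1}(1+zq^{2k+1})^{n-k}$ for domino tilings found in
\cite{EKLP}.

\begin{proof}
Relation \eqref{e:white} is now
$$b_{i,j} = b_{i,j-1} + \alpha q^j b_{i+1,j} + \beta q^j b_{i+1,j-1}.$$
The monic polynomials
$$p_j = p_j^{n,\alpha} =
    \prod_{m=1}^{j}(x+\beta q^m) \prod_{m=j+1}^{n}(x-\alpha q^m)$$
satisfy $(x-\alpha q^j)p_j = (x+\beta q^j)p_{j-1}$.  So the proof of
\eqref{e:iso} applies unchanged over $R$: the cokernel is $P/L(n,\alpha)$,
where $P$ consists of the polynomials over $R$ of degree at most $n$, and
$L(n,\alpha)$ is the $R$-span of $p_0,\dots,p_n$.

Consecutive polynomials differ in only one factor, and subtracting them gives
$$p_j^{n,\alpha} - p_{j-1}^{n,\alpha}
    = q^j(\alpha+\beta)\,p_{j-1}^{n-1,\alpha q}.$$
Hence
$$L(n,\alpha) = R\,p_0^{n,\alpha} + (\alpha+\beta)L(n-1,\alpha q).$$
By iteration, $L(n,\alpha)$ is spanned by the polynomials
$c_k\,p_0^{n-k,\alpha q^k}$ with $0 \le k \le n$, where $c_0 = 1$.  The
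polynomials $p_0^{n-k,\alpha q^k}$ are monic of degree $n-k$, so they are a
basis of $P$, and the quotient is $\bigoplus_{k=0}^n R/(c_k)$.
\end{proof}

\section{Appendix: The choice of signs}
\label{s:signs}

The following fact is standard \cite{Kuperberg:fun,Kuperberg:coker}.  We
include the proof to keep the article self-contained.

\begin{proposition} Any two Kasteleyn-Percus matrices of a graph $G$ as in
Section~\ref{s:prelim} differ by negating some rows and columns.  In
particular their cokernels are isomorphic.
\end{proposition}

\begin{proof}
Let $r(e) = \pm 1$ be the ratio of the two signs given to an edge $e$.  The
product of $r$ around each finite face is $1$.  Multiplying over the faces
inside a cycle, we see that the product around each cycle is $1$.  Hence the
product $d(v)$ of $r$ along a path from a fixed vertex to a vertex $v$ does
not depend on the path, and $r(uv) = d(u)d(v)$ for every edge $uv$.
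Multiplying the row or column of each vertex $v$ by $d(v)$ turns one matrix
into the other.
\end{proof}

\end{document}
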